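# A short proof of Keel's semi-ampleness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Keel proved that a nef line bundle on a projective scheme of positive characteristic is semi-ample as soon as it is semi-ample on its exceptional locus. This theorem is deduced here, for any projective scheme over any field of positive characteristic, from Serre's two theorems on twisting by $\mathcal O(1)$. The main step is to choose a maximal subsheaf on which high powers of the bundle kill $H^1$. Frobenius is used once, at the end.

### Introduction and statement of results

A line bundle $L$ on a projective scheme $X$ is *semi-ample* if one of its positive powers is globally generated. The usual way to find a section of $L^n$ that is nonzero at a point $x$ is to write one down on a subscheme through $x$ and lift it to $X$. The lifting is possible if the ideal $J$ of the subscheme satisfies $H^1(J\otimes L^n)=0$.

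When $L$ is ample, every ideal has this property for $n\gg0$. In general one can still take a maximal such ideal inside a given one. We show that this choice proves Keel's theorem, whose statement we now recall.

0.1 *Definition* ([K99, 0.0, 0.1]). The bundle $L$ is *big* on a subvariety $V\subset X$ if, for $n\gg0$, the sections of $L^n|_V$ map $V$ birationally onto its image. Otherwise $V$ is *exceptional*. The *exceptional locus* $\mathbb E(L)$ is the smallest reduced closed subscheme containing all exceptional subvarieties.

For nef $L$ it is classical that $V$ is exceptional exactly when $L^{\dim V}\cdot V=0$; see [Kol96, VI.2.15, VI.2.16]. We will work directly from (0.1).

0.2 THEOREM (Keel [K99, 0.2]). *Let $X$ be a projective scheme over a field of characteristic $p>0$. A nef line bundle $L$ on $X$ is semi-ample if and only if its restriction to $\mathbb E(L)$ is semi-ample.*

The scheme may be reducible and nonreduced, and the field may be finite or imperfect. We obtain (0.2) from the following form of Serre vanishing, which holds in every characteristic.

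0.3 PROPOSITION. *Let $L$ be a line bundle on a projective scheme $X$ over a field, with $L|_{\mathbb E(L)}$ semi-ample. Then every coherent sheaf $\mathcal F$ on $X$ has a coherent subsheaf $\mathcal G$ such that*

$$\operatorname{Supp}(\mathcal F/\mathcal G)\subset\mathbb E(L)\qquad\text{and}\qquad H^1(\mathcal G\otimes L^n)=0\ \text{ for all } n\gg0 .$$

*Overview of earlier proofs.* Keel first constructs the map associated to $L$ in the category of algebraic spaces, using Artin's contraction theorem [Ar70], and then descends a power of $L$ along it. He attributes the surface case to [Ar62]. His method also gives a companion criterion for the existence of a map to an algebraic space, the "EWM" case of [K99, 1.9], which we do not treat.

The simplest proof known to us is that of Cascini, McKernan and Mustață [CMM14], who also define the exceptional locus by bigness. It has five steps:

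(1) Frobenius reduces the problem to $X_{\rm red}$ (their 3.1).

(2) Growth estimates for $h^0$ extend Kodaira's lemma to reducible schemes (2.2, 2.3).

(3) Sections are lifted from a Cartier divisor by a second use of Frobenius (3.2, 3.3). This needs the ampleness of the sum of a nef and an ample divisor, and so rests on the theorems of Nakai–Moishezon and Kleiman.

(4) The lifted sections are glued to sections on the remaining components (3.4).

(5) Noetherian induction finishes the proof (3.6).

A second approach lifts sections from a thickening of $\mathbb E(L)$ by Fujita's vanishing theorem for nef bundles. It is due to Fujino and Tanaka for surfaces [FT12, §2] and to Birkar in general [B17]; see also Witaszek [W22, §6.1]. Birkar's argument needs a version of step (2) for nonreduced schemes, with growth estimates for higher cohomology as well.

Our proof dispenses with steps (1)–(4), and it does not call on Fujita's theorem. It uses no intersection numbers, ampleness criteria or growth estimates. The saving has two sources. First, we never extend the section given by Kodaira's lemma from a subvariety to $X$. We use it only to produce a subsheaf, and since vanishing of $H^1$ is preserved by extensions, components and nilpotents need no separate treatment. Second, under the hypothesis of (0.3), some power of $L$ has a nonzero section on each subvariety. For such bundles the uniform vanishing we need follows from Serre's theorem in a few lines.

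Several ingredients are borrowed. Lemmas (1.0) and (1.1) are standard. Lemma (1.2) is an elementary special case of Fujita's theorem [Fuj83] (compare his earlier study of semipositivity [Fuj80]), and we claim no novelty for it. The idea of raising Kodaira's section to a high power to reach the range of uniform vanishing is in [FT12] and [B17]. The Frobenius argument in (1.4) is the familiar one underlying [K99, 1.4] and [CMM14, 3.1]. To our knowledge, what is new is (0.3), its proof by a maximal subsheaf, and the observation that (1.2) suffices for Keel's theorem.

*Plan of the paper.* Section 1 is the complete proof of (0.2) and (0.3). Section 2, which is not needed for that proof, recovers theorems of Birkar and Nakamaye by the same method.

0.4 *Notation and conventions.* Fix an embedding $X\subset\mathbb P^N$ over the base field. We write $L^n=L^{\otimes n}$ and $\mathcal F(r)=\mathcal F\otimes\mathcal O_X(r)$. A subvariety is an integral closed subscheme. All sheaves and subsheaves are coherent, so the subsheaves of a given sheaf satisfy the ascending chain condition. Cohomology is taken on $X$ unless indicated otherwise.

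The only theorems quoted in Section 1 are Serre's: for any sheaf $\mathcal F$ and all $r\gg0$, the sheaf $\mathcal F(r)$ is globally generated and $H^1(\mathcal F(r))=0$. See [H77, II.5.17, III.5.2].

## 1. Proof of the criterion

The characteristic is arbitrary until (1.4). For completeness we include proofs of the two standard lemmas.

1.0 LEMMA (Kodaira). *If $L$ is big on a subvariety $V$, then $L^m(-1)|_V$ has a nonzero section for some $m>0$.*

*Proof.* Let $z_0,\dots,z_N$ be the coordinates, numbered so that $z_0|_V\neq0$. By bigness, every rational function on $V$ is a ratio of two sections of a positive power of $L|_V$. Taking a common denominator, write $z_i/z_0=u_i/u$ with $u,u_i\in H^0(V,L^m)$ and $u\neq0$. The rational section $u/z_0$ of $L^m(-1)|_V$ equals $u_i/z_i$ where $z_i\ne0$, so it is regular everywhere. □

1.1 LEMMA. *If $V$ is an irreducible component of the support of a sheaf $\mathcal F$, then $\mathcal F$ contains a copy of $\mathcal O_V(a)$ for some $a\in\mathbb Z$.*

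*Proof.* Let $\mathcal F'\subset\mathcal F$ be the subsheaf annihilated by the ideal of $V$, and let $\eta$ be the generic point of $V$. Since $\mathcal F_\eta$ is nonzero of finite length, its socle $\mathcal F'_\eta$ is nonzero. Thus for $b\gg0$ some global section of $\mathcal F'(b)$ is nonzero at $\eta$. The corresponding map $\mathcal O_V(-b)\to\mathcal F'$ is injective because $V$ is integral. □

1.2 LEMMA. *Suppose that on each subvariety of $X$ some positive power of $L$ has a nonzero section. Then for every sheaf $\mathcal F$ there is an $r_0$ such that*

$$H^1(\mathcal F(r)\otimes L^n)=0\qquad\text{for all } r\ge r_0 \text{ and all } n\ge0 .$$

*Proof.* We induct on $\dim\operatorname{Supp}\mathcal F$, starting from $\mathcal F=0$. Repeated use of (1.1) gives a finite filtration of $\mathcal F$ with quotients of the form $\mathcal O_V(a)$, where $V\subset\operatorname{Supp}\mathcal F$. The assertion is preserved by twists and extensions, so we may take $\mathcal F=\mathcal O_V$.

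Choose $m>0$ and a nonzero section of $L^m|_V$. Its zero scheme $D$ is empty or of smaller dimension than $V$, and there are exact sequences

$$H^1(\mathcal O_V(r)\otimes L^{n-m})\longrightarrow H^1(\mathcal O_V(r)\otimes L^{n})\longrightarrow H^1(\mathcal O_D(r)\otimes L^{n}).$$

Once $r$ is large, the right-hand group vanishes for all $n\ge0$ by induction, and the middle group vanishes for $0\le n<m$ by Serre's theorem. Induction on $n$ now shows that the middle group vanishes for all $n\ge0$. □

1.3 *Proof of* (0.3). The hypothesis of (1.2) holds. For $V\subset\mathbb E(L)$ this follows from semi-ampleness, and on any other subvariety $L$ is big.

Call a sheaf $\mathcal G$ *good* if $H^1(\mathcal G\otimes L^n)=0$ for all $n\gg0$. The zero sheaf is good, and an extension of good sheaves is good. Let $\mathcal G$ be a maximal good subsheaf of $\mathcal F$.

Suppose that some irreducible component $V$ of $\operatorname{Supp}(\mathcal F/\mathcal G)$ is not contained in $\mathbb E(L)$. Then $L$ is big on $V$, and (1.0) gives a nonzero section $s$ of $L^m(-1)|_V$. With $a$ as in (1.1), we have for every $r\geq0$ injections

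$$\mathcal N_r:=\mathcal O_V(a+r)\otimes L^{-mr}\ \xrightarrow{\ s^r\ }\ \mathcal O_V(a)\ \hookrightarrow\ \mathcal F/\mathcal G .$$

By (1.2), applied to $\mathcal O_V(a)$, we can fix $r$ so that $H^1(\mathcal N_r\otimes L^n)=0$ for all $n\ge mr$. Then $\mathcal N_r$ is good and nonzero. Its inverse image in $\mathcal F$ is an extension of $\mathcal N_r$ by $\mathcal G$, so it is good and strictly larger than $\mathcal G$. This contradicts maximality. □

1.4 *Proof of* (0.2). A restriction of a semi-ample bundle is semi-ample. Conversely, assume that $L|_{\mathbb E(L)}$ is semi-ample, and let $x\in X$ be a closed point. It is enough to find a section of a positive power of $L$ that does not vanish at $x$. Indeed, finitely many such sections will then have no common zero, and we can raise them to a common degree.

Let $W=\mathbb E(L)\cup\{x\}$, with its reduced structure, and let $I$ be its ideal. Either $W=\mathbb E(L)$ or $x$ is isolated in $W$. In both cases there is a section $t\in H^0(W,L^m)$, for some $m>0$, with $t(x)\ne0$.

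Let $J\subset I$ be the subsheaf given by (0.3) for $\mathcal F=I$. Since $I/J$ is supported in $W$, the radical of $J$ is $I$. So for a sufficiently large power $q$ of $p$,

$$I^q\subset J\qquad\text{and}\qquad H^1(J\otimes L^{mq})=0 .$$

Lift $t$ to local sections $t_i$ of $L^m$ on an open cover of $X$. On overlaps, in any local trivialization of $L$,

$$t_i^q-t_j^q=(t_i-t_j)^q\in I^q\subset J .$$

Hence the $t_i^q$ define a global section of $(\mathcal O_X/J)\otimes L^{mq}$. By the vanishing of $H^1$, it lifts to a section of $L^{mq}$ on $X$. This lift restricts to $t^q$ on $W$, so it does not vanish at $x$. □

1.4.1 *Remark.* Nefness was not used. It follows from the semi-ampleness of $L|_{\mathbb E(L)}$, since $L$ is big on every curve not contained in $\mathbb E(L)$.

## 2. Consequences in arbitrary characteristic

In this section the base field is arbitrary. Theorem (0.2) is false in characteristic zero [K99, §3], but Birkar showed that it becomes true if $\mathbb E(L)$ is suitably thickened. His result also follows from (0.3), and thus from Serre's theorems alone.

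2.1 COROLLARY (Birkar [B17]). *There is a closed subscheme $Z\subset X$ with $Z_{\rm red}=\mathbb E(L)$ such that $L$ is semi-ample if and only if $L|_Z$ is.*

*Proof.* If $L|_{\mathbb E(L)}$ is not semi-ample, take $Z=\mathbb E(L)$. Otherwise apply (0.3) to the ideal of $\mathbb E(L)$, and let $Z$ be defined by the resulting subsheaf. Sections of $L^n|_Z$ lift to $X$ for $n\gg0$. So if $L|_Z$ is semi-ample, some positive power of $L$ has no base points on $\mathbb E(L)$.

For a closed point $x\notin\mathbb E(L)$, apply (0.3) to its ideal $\mathfrak m_x$. The resulting $J\subset\mathfrak m_x$ defines a subscheme in which $x$ is isolated. Thus $(\mathcal O_X/J)\otimes L^n$ has a section that does not vanish at $x$, and this section lifts to $X$ for $n\gg0$. Conclude as in the first paragraph of (1.4). □

For a general nef bundle the hypothesis of (1.2) can fail. Its conclusion still holds, by Fujita's theorem [Fuj83]: for every sheaf $\mathcal F$ there is an $r_0$ such that $H^i(\mathcal F(r)\otimes M)=0$ for all $i>0$, all $r\ge r_0$ and all nef line bundles $M$. Granting this, we recover the substantial half of Nakamaye's theorem, that the augmented base locus of a nef bundle lies in its exceptional locus. This is due to Nakamaye [N00] for smooth varieties in characteristic zero, to [CMM14] in positive characteristic, and to [B17] in general.

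2.2 COROLLARY. *Let $L$ be nef and let $x\notin\mathbb E(L)$ be a closed point. For all $n\gg0$, some section of $L^n(-1)$ does not vanish at $x$.*

*Proof.* In (1.3), semi-ampleness was used only to obtain the conclusion of (1.2). By Fujita's theorem, the conclusion of (0.3) therefore holds for $L$. Apply it to $\mathfrak m_x(-1)$, and write the resulting subsheaf as $J(-1)$ with $J\subset\mathfrak m_x$. Again $x$ is isolated in the subscheme defined by $J$. So $(\mathcal O_X/J)\otimes L^n(-1)$ has a section that does not vanish at $x$, and this section lifts to $X$ for $n\gg0$. □

### References

[Ar62] M. Artin, Some numerical criteria for contractability of curves on algebraic surfaces, *Amer. J. Math.* **84** (1962), 485–496.

[Ar70] M. Artin, Algebraization of formal moduli II. Existence of modifications, *Ann. of Math.* **91** (1970), 88–135.

[B17] C. Birkar, The augmented base locus of real divisors over arbitrary fields, *Math. Ann.* **368** (2017), 905–921; arXiv:1312.0239.

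[CMM14] P. Cascini, J. McKernan and M. Mustață, The augmented base locus in positive characteristic, *Proc. Edinb. Math. Soc.* **57** (2014), 79–87; numbering as in arXiv:1111.3236.

[FT12] O. Fujino and H. Tanaka, On log surfaces, *Proc. Japan Acad. Ser. A* **88** (2012), 109–114; arXiv:1205.2464.

[Fuj80] T. Fujita, On semipositive line bundles, *Proc. Japan Acad. Ser. A* **56** (1980), 393–396.

[Fuj83] T. Fujita, Vanishing theorems for semipositive line bundles, in *Algebraic Geometry (Tokyo/Kyoto, 1982)*, Lecture Notes in Math. **1016**, Springer, 1983, 519–528.

[H77] R. Hartshorne, *Algebraic Geometry*, Grad. Texts in Math. **52**, Springer, 1977.

[K99] S. Keel, Basepoint freeness for nef and big line bundles in positive characteristic, *Ann. of Math.* **149** (1999), 253–286; arXiv:math/9901149.

[Kol96] J. Kollár, *Rational Curves on Algebraic Varieties*, Ergeb. Math. Grenzgeb. (3) **32**, Springer, 1996.

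[N00] M. Nakamaye, Stable base loci of linear series, *Math. Ann.* **318** (2000), 837–847.

[W22] J. Witaszek, Keel's base point free theorem and quotients in mixed characteristic, *Ann. of Math.* **195** (2022), 655–705; arXiv:2002.11915.
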